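\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cX}{{\cal X}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sign}{\mathop{\rm sign}}
\newcommand{\tf}{\tilde{f}_n}
\newcommand{\barf}{\bar{f}_n}

\begin{document}

\title{A short proof of the optimal oracle inequality for exponential
weights under low noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
Lecu\'e showed that, under the margin assumption, aggregation of $M$
classifiers with exponential weights satisfies an exact oracle inequality
for the hinge risk, and that no procedure has a residual of smaller order.
We give short and self-contained proofs of both statements. For the oracle
inequality, we bound the expectation of each weight through the inequality
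$w\leq w^\lambda$, and use that a probability vector of length $M$ has
entropy at most $\log M$. For the lower bound, we estimate one posterior
mean through the inequality $\tanh^2u\leq u\tanh u$. The proofs need no
comparison with empirical risk minimization, no deviation inequality, no
change of measure and no testing lemma.
\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random pair in $\cX\times\{-1,1\}$ with law $\pi$, where
$\cX$ is a measurable space. Write $P^X$ for the law of $X$ and
$\eta(x)=\PP(Y=1|X=x)$. The data $D_n=(X_i,Y_i)_{i\leq n}$ are $n$
independent copies of $(X,Y)$. All functions below are measurable, we take
$\sign(0)=1$, and we put $\|f\|=\E|f(X)|$.

A {\it prediction rule} is a function from $\cX$ to $\{-1,1\}$. The
{\it misclassification error} and the {\it hinge risk} of a real valued
function $f$ are
$$R(f)=\PP(Y\neq\sign f(X)),\qquad A(f)=\E[\max(0,1-Yf(X))].$$
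Truncating $f$ to $[-1,1]$ does not increase $A(f)$, and for $f$ with values
in $[-1,1]$ the hinge risk is affine: $A(f)=1-\E[Yf(X)]$. Hence the
{\it Bayes rule} $f^*=\sign(2\eta-1)$ minimizes $A$, as it does $R$. Let
$A^*=A(f^*)$, $R^*=R(f^*)$ and $\cE(f)=A(f)-A^*$. For $f$ with values in
$[-1,1]$ we have $|f-f^*|=1-ff^*$ and
\begin{equation}\label{excess}
\cE(f)=\E\big[\,|2\eta(X)-1|\,|f(X)-f^*(X)|\,\big].
\end{equation}
Since $R(f)-R^*$ is the integral of $|2\eta-1|$ over $\{\sign f\neq f^*\}$,
this gives Zhang's inequality $R(f)-R^*\leq\cE(f)$ (cf.\ \cite{z04}). For a
prediction rule it gives $\cE(f)=2(R(f)-R^*)$.

We work under the following condition of Tsybakov \cite{tsy04}.

\medskip\noindent
{\bf (MA) Margin assumption.} {\it Let $\kappa\geq1$. The law $\pi$
satisfies MA($\kappa$) with constant $c_0$ if every prediction rule $f$
obeys}
\begin{equation}\label{MA}
\|f-f^*\|\leq c_0\,(R(f)-R^*)^{1/\kappa}.
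\end{equation}
The choice $f=-f^*$ shows that necessarily $c_0\geq2$, and that $c_0=2$
forces $R^*=0$.

\medskip
The main theorem of Lecu\'e \cite[Theorem 1]{lec06} identifies the optimal
rate of aggregation for the hinge risk under this assumption, and shows that
exponential weights attain it. Its proof appears in \cite{lec07}. There the
aggregate is first shown to be an approximate empirical risk minimizer. The
supremum of a normalized empirical process is then controlled by a relative
concentration lemma, Bernstein's inequality handles the best function, and
the resulting tail bound is turned into a bound in expectation. The same
scheme is used for general losses in \cite{cl06}. Passing from (\ref{MA}) to
its hinge version takes a separate argument, with different treatments of
$\kappa=1$ and $\kappa>1$. The lower bound in \cite{lec06} rests on
Hellinger distances and Assouad's lemma.

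The PAC-Bayesian method (cf.\ \cite{cat07,alq24}) offers a shorter way to
fast rates, and it is the closest to ours. It combines an exponential moment
bound with a change of measure and with the variational characterization of
exponential weights. We keep the exponential moment bound and drop the other
two steps. The recent analysis of exponential weights in \cite{hrw26a}
concerns strongly convex losses, so it does not cover the hinge loss.

Our proof has three parts.
\begin{enumerate}
\item A direct bound on each expected weight gives an inequality which holds
for every $\pi$ (Proposition \ref{prop}).
\item Random rounding carries (\ref{MA}) over to functions with values in
$[-1,1]$, for all $\kappa$ at once (Lemma \ref{round}). The oracle
inequality follows.
\item One chain of inequalities for a posterior mean (Lemma \ref{post})
gives the lower bound.
\end{enumerate}

The individual devices are not new. Comparing a weight with that of the best
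expert is common; see \cite{mg19} and \cite[Proposition 2]{hrw26b}. Raising
a number in $[0,1]$ to a fractional power is Gallager's device \cite{g65}.
The entropy of a selection rule is used to control its bias in \cite{rz16},
and random rounding is standard. The hypercube of distributions is the one
in \cite{lec06}. Bounding the Bayes risk on a hypercube directly is
classical \cite[Chapter 14]{dgl96}, and that risk is computed exactly in
\cite{kp19}. Our contribution is to combine these ideas into a short proof
of the whole theorem.

Section \ref{oracle} states the results and Section \ref{proofs} proves
them. No result from the literature is used.

\section{Oracle Inequality}\label{oracle}

Let $M\geq2$, let $\cF=\{f_1,\ldots,f_M\}$ be a set of functions with values
in $[-1,1]$, and let $\cC$ be its convex hull. The aggregate with
exponential weights (AEW) is
\begin{equation}\label{AEW}
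\tf=\sum_{j=1}^Mw_jf_j,\qquad
w_j=\frac{\exp\big(\sum_{i=1}^nY_if_j(X_i)\big)}
{\sum_{k=1}^M\exp\big(\sum_{i=1}^nY_if_k(X_i)\big)}.
\end{equation}
Equivalently, $w_j$ is proportional to $\exp(-nA_n(f_j))$, where $A_n$ is
the empirical hinge risk. Number the functions so that $f_1$ minimizes $A$
on $\cF$. As $A$ is affine on $\cC$,
$$\Delta:=\min_{f\in\cC}\cE(f)=\cE(f_1).$$
The quantity to be bounded is $r=\E[A(\tf)]-A(f_1)\geq0$. Our first result
compares it with the mean distance from $f_1$ of a function drawn according
to the weights. It needs no margin assumption.

\begin{proposition}\label{prop}
Let $q_j=\E[w_j]$ and $V=\sum_{j=1}^Mq_j\|f_j-f_1\|$. For every $\pi$ and
every $n\geq1$,
$$r^2\leq\frac{8V\log M}{n}.$$
\end{proposition}

The margin assumption bounds $V$ in terms of $\Delta$ and of $r$ itself.
Solving for $r$ produces the two terms of the residual
$$\gamma(\cF,\pi,n,\kappa)=\sqrt{\frac{\Delta^{1/\kappa}\log M}{n}}
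+\left(\frac{\log M}{n}\right)^{\frac{\kappa}{2\kappa-1}}.$$
The next statement is Theorem 1 of \cite{lec06}, with explicit constants.
For lower bounds we assume that the points of $\cX$ are measurable.

\begin{theorem}[{\bf Oracle inequality and lower bound}]\label{main}
Let $\kappa\geq1$ and $M\geq2$.

\noindent{\rm(i)} If $\pi$ satisfies MA($\kappa$) with constant $c_0$, then
for every set $\cF$ of $M$ functions with values in $[-1,1]$ and every
$n\geq1$,
$$\E[A(\tf)-A^*]\leq\min_{f\in\cC}(A(f)-A^*)
+16c_0\,\gamma(\cF,\pi,n,\kappa).$$

\noindent{\rm(ii)} Let $c_0>2$, put $\theta=(2/c_0)^\kappa$ and
$C_0'=\theta(1-\theta)^\kappa/16$, and suppose that $\cX$ has more than
$\log_2M$ points. There is a set $\cF$ of $M$ prediction rules with the
following property. For every $n\geq\log M$ and every real valued procedure
$\barf$, some $\pi$ satisfying MA($\kappa$) with constant $c_0$ has
$\Delta=0$ and
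$$\E[A(\barf)-A^*]\geq\min_{f\in\cC}(A(f)-A^*)
+C_0'\,\gamma(\cF,\pi,n,\kappa).$$
\end{theorem}

In (ii) the law $\pi$ is chosen after $n$, as in \cite[Theorem 2]{lec07}.
The wording of \cite{lec06} has to be read in this way. Indeed, for fixed
$\cF$ and $\pi$, inequality (\ref{weight}) below shows that $r$ decreases
exponentially in $n$.

The other aggregation bounds of \cite{lec06} (Theorem 2, Corollary 1 and
Theorem 3 there) follow, with the constants given next. The adaptation
results of that paper are applications of the bound on $R$ in (i) below, and
we do not revisit them.

\begin{corollary}\label{cor}
{\rm(i)} In the setting of Theorem \ref{main}(i), for every $a>0$,
$$\E[R(\tf)-R^*]\leq\E[A(\tf)-A^*]\leq(1+a)\Delta
+16c_0\Big(1+\frac1a\Big)
\left(\frac{\log M}{n}\right)^{\frac{\kappa}{2\kappa-1}},$$
where $\Delta=2\min_j(R(f_j)-R^*)$ if the $f_j$ are prediction rules.

\noindent{\rm(ii)} In the setting of Theorem \ref{main}(ii), for every
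procedure $\hat f_n$ with values in $\{-1,1\}$, some $\pi$ satisfying
MA($\kappa$) with constant $c_0$ has $\min_jR(f_j)=R^*$ and
$$\E[R(\hat f_n)-R^*]\geq\frac{C_0'}{2}
\left(\frac{\log M}{n}\right)^{\frac{\kappa}{2\kappa-1}}.$$
\end{corollary}

In \cite{lec06}, MA($\kappa$) only asks that some $c_0$ exist, so any one
value of $c_0$ in Theorem \ref{main}(ii) gives the lower bound stated there.
For completeness we also treat the one admissible value left out, $c_0=2$,
where the labels are noiseless. The idea that deterministic labels on a
large set can imitate noise is found in \cite{bu14}.

\begin{proposition}\label{edge}
Let $\cX$ be infinite. Then the lower bound of Theorem \ref{main}(ii),
without the clause $\Delta=0$, holds for $c_0=2$ with $C_0'=1/55$.
\end{proposition}

\section{Proofs}\label{proofs}

{\bf Proof of Proposition \ref{prop}.} Put
$\xi_{ij}=Y_i(f_1(X_i)-f_j(X_i))\in[-2,2]$ and
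$$d_j=\E[\xi_{ij}]=A(f_j)-A(f_1),\qquad v_j=\E|\xi_{ij}|=\|f_j-f_1\|.$$
Then $0\leq d_j\leq v_j$ and $\E[\xi_{ij}^2]\leq2v_j$. Since $A$ is affine
on $\cC$, we have $r=\sum_jq_jd_j\leq V$. We may assume that $r>0$.

Let $0<\lambda\leq1/2$. Both $w_j$ and $w_1$ lie in $(0,1]$, so
$$w_j\leq w_j^\lambda\leq(w_j/w_1)^\lambda=\prod_{i=1}^ne^{-\lambda\xi_{ij}}.$$
Take expectations. By independence, and because $e^{-x}\leq1-x+x^2$ for
$|x|\leq1$,
\begin{equation}\label{weight}
q_j\leq(1-\lambda d_j+2\lambda^2v_j)^n
\leq\exp\big(-n(\lambda d_j-2\lambda^2v_j)\big).
\end{equation}
Take logarithms and average with respect to the probability vector $(q_j)$:
$$n(\lambda r-2\lambda^2V)\leq\sum_{j=1}^Mq_j\log\frac1{q_j}\leq\log M.$$
For $\lambda=r/(4V)\leq1/4$ the left side equals $nr^2/(8V)$. \qed

\begin{lemma}\label{round}
If $\pi$ satisfies MA($\kappa$) with constant $c_0$, then
$\|f-f^*\|\leq c_0(\cE(f)/2)^{1/\kappa}$ for every $f$ with values in
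$[-1,1]$.
\end{lemma}

\noindent{\bf Proof.} For prediction rules this is (\ref{MA}). In general,
let $U$ be uniform on $[-1,1]$. The prediction rule $g_U=\sign(f-U)$ has
mean $\E_U[g_U]=f$. Both $\|g-f^*\|=1-\E[g(X)f^*(X)]$ and $\cE(g)$ are
affine in $g$, so Jensen's inequality gives
$$\|f-f^*\|=\E_U\|g_U-f^*\|\leq c_0\,\E_U\big[(\cE(g_U)/2)^{1/\kappa}\big]
\leq c_0(\cE(f)/2)^{1/\kappa}.\eqno\square$$

\medskip\noindent
{\bf Proof of Theorem \ref{main}(i).} We have $\cE(f_1)=\Delta$ and
$\sum_jq_j\cE(f_j)=\Delta+r$. The triangle inequality, Lemma \ref{round} and
the concavity of $t\mapsto t^{1/\kappa}$ give
$$V\leq\|f_1-f^*\|+\sum_{j=1}^Mq_j\|f_j-f^*\|
\leq2c_0\Big(\frac{\Delta+r}{2}\Big)^{1/\kappa}.$$
By Proposition \ref{prop},
\begin{equation}\label{self}
r^2\leq16c_0\max(\Delta,r)^{1/\kappa}\,\frac{\log M}{n}.
\end{equation}
If $r\leq\Delta$, this reads $r\leq(16c_0\Delta^{1/\kappa}\log M/n)^{1/2}$.
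If $r>\Delta$, it reads $r\leq(16c_0\log M/n)^{\kappa/(2\kappa-1)}$. Both
outer exponents are at most $1$ and $16c_0\geq1$, so in either case
$r\leq16c_0\,\gamma(\cF,\pi,n,\kappa)$. \qed

\medskip
We turn to the lower bound. Let $0<h<1$, and let $B_1,\ldots,B_N$ be
disjoint sets, each of mass $p/N$ under a fixed marginal $P^X$. For
$\sigma\in\{-1,1\}^N$, let $\pi_\sigma$ be the law with this marginal under
which $\E[Y|X=x]=h\sigma_k$ on $B_k$, and $Y=1$ outside the sets $B_k$. Its
Bayes rule $f_\sigma$ equals $\sigma_k$ on $B_k$ and $1$ elsewhere.

\begin{lemma}\label{post}
Draw $\sigma$ uniformly, and then $D_n$ from $\pi_\sigma^{\otimes n}$. For
every $k$ and every statistic $T=T(D_n)$ with values in $[-1,1]$,
$$(\E[\sigma_kT])^2\leq\frac{nph^2}{N(1-h)}.$$
\end{lemma}

\noindent{\bf Proof.} Let $h=\tanh b$, so that
$b=h+h^3/3+\cdots\leq h/(1-h)$. Let $S_k$ be the sum of the $Y_i$ for which
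$X_i\in B_k$. On $B_k$ the label $y$ has probability
$(1+h\sigma_ky)/2=e^{b\sigma_ky}/(2\cosh b)$. Hence the posterior law of
$\sigma$ is proportional to $\prod_ke^{b\sigma_kS_k}$, and
$m_k:=\E[\sigma_k|D_n]=\tanh(bS_k)$. Since $\tanh^2u\leq u\tanh u$ for all
real $u$,
$$(\E[\sigma_kT])^2=(\E[m_kT])^2\leq\E[m_k^2]\leq b\,\E[m_kS_k]
=b\,\E[\sigma_kS_k]=\frac{bnph}{N}.\eqno\square$$

\medskip\noindent
{\bf Proof of Theorem \ref{main}(ii).} Let $N=\lfloor\log_2M\rfloor$, so
that $(\log M)/2\leq N\leq2n$. Choose distinct points $x_0,\ldots,x_N$ and
take $B_k=\{x_k\}$ for $k\geq1$. Let $\cF$ be any set of $M$ prediction
rules containing the $2^N$ rules $f_\sigma$. Then $\Delta=0$ under every
$\pi_\sigma$. Put
$$p=(1-\theta)\Big(\frac{N}{4n}\Big)^{\frac1{2\kappa-1}}\leq1-\theta,
\qquad h=\theta p^{\kappa-1}\leq\theta,$$
and let $P^X$ give mass $1-p$ to $x_0$ and mass $p/N$ to each other $x_k$.

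We check the margin assumption for $\pi_\sigma$. For a prediction rule $f$,
let $u=P^X(f\neq f_\sigma)$. Then (\ref{MA}) says that
$R(f)-R^*\geq\theta u^\kappa$. If $f(x_0)=1$, then $u\leq p$ and
$R(f)-R^*=hu\geq\theta u^\kappa$. Otherwise
$R(f)-R^*\geq1-p\geq\theta\geq\theta u^\kappa$.

By truncation we may assume that $\barf$ takes values in $[-1,1]$. Since
$$\frac{nph^2}{N(1-h)}\leq\frac{np^{2\kappa-1}}{N(1-\theta)}
=\frac{(1-\theta)^{2\kappa-2}}4\leq\frac14,$$
Lemma \ref{post} gives $\E[\sigma_k\barf(x_k)]\leq1/2$ for every $k$. By
(\ref{excess}), on average over $\sigma$ and $D_n$,
$$\E[\cE(\barf)]\geq\frac{ph}{N}\sum_{k=1}^N
\big(1-\E[\sigma_k\barf(x_k)]\big)\geq\frac{ph}2
=\frac{\theta(1-\theta)^\kappa}{2}
\Big(\frac N{4n}\Big)^{\frac{\kappa}{2\kappa-1}}.$$
Some $\pi_\sigma$ therefore satisfies the same bound. As
$N/4\geq(\log M)/8$ and $\kappa/(2\kappa-1)\leq1$, the right side is at
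least $C_0'(\log M/n)^{\kappa/(2\kappa-1)}$. This equals
$C_0'\,\gamma(\cF,\pi_\sigma,n,\kappa)$ because $\Delta=0$. \qed

\medskip
This completes the proof of Theorem \ref{main}. It remains to prove the two
complements.

\medskip\noindent
{\bf Proof of Corollary \ref{cor}.} The first inequality in (i) is Zhang's.
The second is clear if $r\leq a\Delta$. Otherwise
$\max(\Delta,r)\leq(1+1/a)r$, and (\ref{self}) gives
$r^{2-1/\kappa}\leq16c_0(1+1/a)(\log M)/n$, which suffices. Part (ii) is
Theorem \ref{main}(ii) together with $\cE(\hat f_n)=2(R(\hat f_n)-R^*)$.
\qed

\medskip\noindent
{\bf Proof of Proposition \ref{edge}.} Keep $N=\lfloor\log_2M\rfloor$. Take
disjoint countably infinite sets $B_1,\ldots,B_N$, and let $\cF$ be a set of
$M$ prediction rules containing all the $f_\sigma$. Let $p=1$ and
$h=\frac14\sqrt{N/n}<1/2$. Let $P^X$ be uniform on a set formed of $K$
points from each $B_k$, where $K\geq8n^2/(Nh)$. Truncate $\barf$ as before.
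Lemma \ref{post} gives $\E[\sigma_k\barf(x)]\leq1/2$ for $x\in B_k$, so the
hinge risk of $\barf$ under $\pi_\sigma$ is at least $1-h/2$ on average over
$\sigma$ and $D_n$.

Now draw the labels in advance. Given $\sigma$, choose independent signs
$y(x)$ on the support of $P^X$, with mean $h\sigma_k$ for $x\in B_k$. Let
$\pi^y$ be the law of $(X,y(X))$. It is noiseless, so it satisfies
(\ref{MA}) with $c_0=2$. After averaging over $y$, the $n$ observations and
the test pair have the same law under $\pi^y$ as under $\pi_\sigma$ on the
event that their $n+1$ inputs are distinct. This event fails with
probability at most $n^2/(NK)\leq h/8$, and the loss lies in $[0,2]$. Hence
the average risk of $\barf$ under $\pi^y$ is at least $1-3h/4$, while that
of $f_\sigma$ is $1-h$. So for some $y$,
$$\E[A(\barf)]-\min_{f\in\cC}A(f)\geq\frac h4
\geq\frac1{16\sqrt2}\sqrt{\frac{\log M}{n}}.$$
Finally, $\Delta\leq2$ and $\log M\leq n$ imply
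$\gamma(\cF,\pi^y,n,\kappa)\leq(1+\sqrt2)\sqrt{(\log M)/n}$, and
$16\sqrt2(1+\sqrt2)<55$. \qed

\end{document}
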